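\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\G}{G}

\title[Feng-Rao numbers of semigroups with two generators]
{A short computation of the Feng-Rao numbers of semigroups with two generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Feng-Rao numbers, numerical semigroups, generalized Hamming weights,
AG codes, core partitions.}
\subjclass[2020]{20M14, 11T71, 05A17}

\begin{document}

\begin{abstract}
The Feng-Rao numbers of a Weierstrass semigroup give lower bounds for the
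generalized Hamming weights of one-point algebraic geometry codes. Delgado,
Farr\'an, Garc\'{\i}a-S\'anchez and Llena proved that the $r$th Feng-Rao number
of a numerical semigroup with two generators is its $r$th element. We give a
self-contained proof of about one page. It rests on an explicit permutation of
the integers, which bounds the number of divisors of every configuration
directly, with no induction and no distinction of cases.
\end{abstract}

\maketitle

\section{Introduction}

The decoding method of Feng and Rao~\cite{FR} yields a bound for the minimum
distance of a one-point algebraic geometry code that depends only on a
numerical semigroup $S=\{\rho_1=0<\rho_2<\cdots\}$. Heijnen and
Pellikaan~\cite{HP} extended this bound to all the generalized Hamming weights,
by means of the generalized Feng-Rao distances $\delta_{FR}^r$.

Farr\'an and Munuera~\cite{FM} then showed that, if $S$ has genus $g$ and
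conductor $c$, there is a constant $\E(S,r)$, the \emph{$r$th Feng-Rao number},
such that
\begin{equation}\label{eq:E}
\delta_{FR}^r(m)=m+1-2g+\E(S,r)\qquad\text{for all } m\ge 2c-1.
\end{equation}
They also proved that $\E(S,r)\le\rho_r$. General lower bounds were obtained
in~\cite{BLV} through ideals of $S$, and relative versions of the distances are
studied in~\cite{CGLMS}.

The main theorem of Delgado, Farr\'an, Garc\'{\i}a-S\'anchez and
Llena~\cite{DFGL} states that
\[
\E(S,r)=\rho_r\qquad\text{for $S=\langle a,b\rangle$ and all $r\ge1$.}
\]
Their proof reduces the problem to amenable sets, writes these as unions of
triangles, and merges the triangles one at a time. The effect of each move is
controlled through the Ap\'ery sets of $S$ with respect to arbitrary integers.

The closest other work concerns partitions. As we explain in
Remark~\ref{rem:cores}, the hard inequality $\E(S,r)\ge\rho_r$ can also be
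deduced from the fact that the largest $(a,b)$-core contains every
$(a,b)$-core. This was conjectured by Olsson and Stanton~\cite{OS} and proved by
Vandehey~\cite{V}. Fayers~\cite{F} gave a simpler proof, based on alcove
geometry and the affine symmetric group.

The proof given here uses none of these results. It shares its first step
with~\cite{F}: one takes the extreme element of a set in each residue class
modulo $a$ and sorts these elements, and consecutive ones then differ by at most
$b$. This is the condition defining the ``rhomboid'' of Fayers, and we reprove
it as inequality~\eqref{eq:step}. Our contribution is to observe that matching
the sorted list with $0,b,\dots,(a-1)b$ defines a permutation of $\mathbb Z$
from which the theorem follows by a single count. There is no need to move
triangles or alcoves, or to know anything about optimal configurations.

Section~\ref{sec:def} contains the definitions and the easy upper bound. In
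Section~\ref{sec:main} we construct the permutation and prove the formula
(Theorem~\ref{main}). Section~\ref{sec:codes} gives the consequence for codes.

\section{Divisors and Feng-Rao distances}\label{sec:def}

Let $S=\{\rho_1=0<\rho_2<\cdots\}$ be a numerical semigroup, that is, an
additive submonoid of $\mathbb N=\{0,1,2,\dots\}$ whose set of \emph{gaps}
$\G(S)=\mathbb N\setminus S$ is finite. Its \emph{genus} is $g=\#\G(S)$, and its
\emph{conductor} $c$ is the least integer with $[c,\infty)\subseteq S$. All
intervals are intervals of integers. Since $[0,\rho_r]$ contains exactly $r$
elements of $S$, it contains $\rho_r+1-r$ gaps, and therefore
\begin{equation}\label{eq:gaps}
\#\{\ell\in\G(S)\mid \ell>\rho_r\}=g+r-1-\rho_r.
\end{equation}
For $M\subseteq\mathbb Z$ we write $M-S=\{x-s\mid x\in M,\ s\in S\}$.

\begin{defn}
The set of \emph{divisors} of $M\subseteq S$ is $\D(M)=S\cap(M-S)$. For
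$m\in\mathbb N$ and $r\ge1$, the \emph{$r$th Feng-Rao distance} is
\[
\delta_{FR}^r(m)=\min\{\#\D(M)\mid M\subseteq S\cap[m,\infty),\ \#M=r\}.
\]
\end{defn}

The next lemma is essentially the upper bound of~\cite{FM}. It holds for every
numerical semigroup.

\begin{lemma}\label{lem:upper}
If $m\ge c$ and $m+\rho_r$ is not a sum of two gaps, then
$\delta_{FR}^r(m)\le m+1-2g+\rho_r$.
\end{lemma}

\begin{proof}
Put $n=m+\rho_r$ and $M=\{n-\rho_1,\dots,n-\rho_r\}\subseteq[m,\infty)\subseteq
S$. Then $M-S=n-S$, so $\D(M)$ is obtained from $[0,n]$ by deleting its subsets
$\G(S)$ and $n-\G(S)$. These are disjoint by hypothesis, whence
$\#\D(M)=n+1-2g$.
\end{proof}

\section{Feng-Rao numbers of semigroups with two generators}\label{sec:main}

From now on $S=\langle a,b\rangle$, where $a,b\ge2$ are coprime. Every integer
has a unique expression $ib+ta$ with $0\le i<a$ and $t\in\mathbb Z$, and
\begin{equation}\label{eq:member}
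ib+ta\in S\iff t\ge0.
\end{equation}
Indeed, if $ib+ta=ub+va$ with $u,v\in\mathbb N$, then $u\equiv i\pmod a$, so
that $u\ge i$ and $t\ge v\ge 0$. The converse is clear.

\subsection{A permutation of the integers}

The following lemma is the only point in the proof of Theorem~\ref{main} where
the number of generators matters.

\begin{lemma}\label{lem:perm}
Let $X\subseteq\mathbb Z$ be nonempty and bounded above, with $X-S\subseteq X$.
There is a bijection $\varphi:\mathbb Z\to\mathbb Z$ such that $\varphi(X)=S$
and
\[
\varphi(y)>\varphi(x)\qquad\text{whenever $x\in X$, $y\notin X$ and $y<x$.}
\]
\end{lemma}

\begin{proof}
The set $X$ meets every residue class modulo $a$, because $S$ does. Take the
largest element of $X$ in each class, and sort these elements as
$x_0>x_1>\dots>x_{a-1}$. Every integer has a unique expression $x_i-ta$ with
$0\le i<a$ and $t\in\mathbb Z$, and it lies in $X$ if and only if $t\ge0$.
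By~\eqref{eq:member}, the rule
\[
\varphi(x_i-ta)=ib+ta
\]
defines a bijection $\mathbb Z\to\mathbb Z$ with $\varphi(X)=S$.

Let $0\le i<a-1$. The classes of $x_0,\dots,x_i$ form a nonempty proper subset
of $\mathbb Z/a\mathbb Z$. As $b$ generates this group, the subset is not closed
under subtracting $b$. Hence $x_p-b\equiv x_q\pmod a$ for some $p\le i<q$. Since
$x_p-b\in X$, we get
\begin{equation}\label{eq:step}
x_{i+1}\ge x_q\ge x_p-b\ge x_i-b.
\end{equation}
In other words, $x_i+ib$ is a nondecreasing function of $i$.

Now let $x\in X$ and $y\notin X$ with $y<x$, say $x\equiv x_i$ and
$y\equiv x_j\pmod a$. Then $x_j<y<x\le x_i$, so $j>i$ and
\[
y+\varphi(y)=x_j+jb\ \ge\ x_i+ib=x+\varphi(x).
\]
As $y<x$, this gives $\varphi(y)>\varphi(x)$.
\end{proof}

\begin{example}
Let $a=4$ and $b=5$, so that $\G(S)=\{1,2,3,6,7,11\}$, and take
\[
X=\{23,24\}-S=(-\infty,16]\cup\{18,19,20,23,24\}.
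\]
Here $(x_0,x_1,x_2,x_3)=(24,23,18,13)$. In the table, the elements of $X$ and
their images are in bold.
\[
\begin{array}{c|cccccccccccc}
n&\mathbf{13}&\mathbf{14}&\mathbf{15}&\mathbf{16}&17&\mathbf{18}&\mathbf{19}
 &\mathbf{20}&21&22&\mathbf{23}&\mathbf{24}\\ \hline
\varphi(n)&\mathbf{15}&\mathbf{14}&\mathbf{13}&\mathbf{8}&11&\mathbf{10}
 &\mathbf{9}&\mathbf{4}&7&6&\mathbf{5}&\mathbf{0}
\end{array}
\]
The three integers below $23$ that are missing from $X$ are sent to gaps greater
than $\varphi(23)=5$.
\end{example}

\subsection{Counting divisors}

We can now bound the number of divisors of an arbitrary set, with no restriction
on the size of $m$.

\begin{proposition}\label{prop:lower}
For all $m\in\mathbb N$ and $r\ge1$, we have
$\delta_{FR}^r(m)\ge m+1-2g+\rho_r$.
\end{proposition}

\begin{proof}
Let $M\subseteq S\cap[m,\infty)$ have $r$ elements, and apply
Lemma~\ref{lem:perm} to $X=M-S$. Since $\varphi(M)$ consists of $r$ distinct
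elements of $S$, some $x\in M$ satisfies $\varphi(x)\ge\rho_r$. Every
$y\in[0,m)\setminus X$ is smaller than $x$, so $\varphi(y)$ is a gap greater
than $\rho_r$. By~\eqref{eq:gaps} and the injectivity of $\varphi$, at most
$g+r-1-\rho_r$ elements of $[0,m)$ lie outside $X$. At most $g$ lie outside $S$.
All the others belong to $\D(M)=S\cap X$, and so do the $r$ elements of
$M\subseteq[m,\infty)$. Thus
\[
\#\D(M)\ge m-(g+r-1-\rho_r)-g+r=m+1-2g+\rho_r.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $S=\{\rho_1=0<\rho_2<\cdots\}$ be a numerical semigroup of embedding
dimension two, and let $r\ge1$. Then $\delta_{FR}^r(m)=m+1-2g+\rho_r$ for all
$m\ge2c-1$. That is, $\E(S,r)=\rho_r$.
\end{theorem}

\begin{proof}
A sum of two gaps is at most $2c-2$, and $m\ge 2c-1\ge c$. So
Lemma~\ref{lem:upper} gives one inequality, and Proposition~\ref{prop:lower}
gives the other.
\end{proof}

The values of $\delta_{FR}^r(m)$ found in~\cite{DFGL} for smaller $m$ are
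obtained in the same way. For this we use the classical fact that
$\langle a,b\rangle$ is symmetric: $c=2g$, and $2g-1-\ell\in S$ for every gap
$\ell$ (see~\cite{RG}).

\begin{corollary}\label{cor:equal}
If $m\ge c$ and $m+1-2g+\rho_r\in S$, then $\delta_{FR}^r(m)=m+1-2g+\rho_r$. In
particular, $\delta_{FR}^r(2g-1+\rho_k)=\rho_r+\rho_k$ for every $k\ge2$.
\end{corollary}

\begin{proof}
For every gap $\ell$ we have $m+\rho_r-\ell=(m+1-2g+\rho_r)+(2g-1-\ell)\in S$.
So $m+\rho_r$ is not a sum of two gaps, and Lemma~\ref{lem:upper} and
Proposition~\ref{prop:lower} apply again.
\end{proof}

\begin{remark}\label{rem:cores}
A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is an $(a,b)$-core exactly
when its beta-set $X=\{\lambda_i-i\mid i\ge1\}$ satisfies $X-S\subseteq X$
(see~\cite[Section~2]{F}). Up to translation, these beta-sets are the sets in
Lemma~\ref{lem:perm}. The part $\lambda_r$ is the number of integers outside $X$
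that are smaller than the $r$th largest element of $X$. One of the $r$ largest
elements of $X$ has image at least $\rho_r$ under $\varphi$, so the lemma
and~\eqref{eq:gaps} give
\[
\lambda_r\le g+r-1-\rho_r,
\]
with equality for all $r$ when $X=g-1-S$. This reproves Vandehey's
theorem~\cite{V}. Conversely, that theorem implies the bound on
$\#([0,m)\setminus X)$ in the proof of Proposition~\ref{prop:lower}.
\end{remark}

\section{Application to codes and conclusions}\label{sec:codes}

Let $P$ be a rational point of a curve over a finite field, with Weierstrass
semigroup $S$, and let $D$ be a sum of distinct rational points other than $P$.
Let $C_m=C_\Omega(D,mP)$. Its $r$th generalized Hamming weight
$\mathrm d_r(C_m)$ is the least size of the support of an $r$-dimensional
subcode. The generalized order bound (see~\cite{HP,FM}) states that
$\mathrm d_r(C_m)\ge\delta_{FR}^r(m+1)$ for $1\le r\le\dim C_m$. Together with
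Proposition~\ref{prop:lower}, it gives the following estimate, which applies
equally to any array of codes satisfying the order bound.

\begin{corollary}\label{cor:codes}
If $S=\langle a,b\rangle$, then $\mathrm d_r(C_m)\ge m+2-2g+\rho_r$ for
$1\le r\le\dim C_m$.
\end{corollary}

This is the bound that is proved and tabulated in the last section
of~\cite{DFGL}. In the arXiv version of that paper it is stated with
$\delta_{FR}^1(m+1)$ in place of $m+2-2g$. By Corollary~\ref{cor:equal}, the two
forms agree when $m+2-2g$ is a nonzero element of $S$, and in particular for all
$m\ge2c-2$. For other values of $m$ the replacement can fail.

\begin{example}
The Hermitian codes over $\mathbb F_{16}$ have length $64$, with
$S=\langle4,5\rangle$ and $g=6$. The code $C_{12}$ has dimension $57$, and
$\rho_{57}=62$. Corollary~\ref{cor:codes} gives $\mathrm d_{57}(C_{12})\ge64$,
which is sharp. On the other hand, $13$, $14$ and $15$ have $6$, $6$ and $4$
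divisors, and each $n\ge16$ has at least $n+1-2g\ge5$. Hence
$\delta_{FR}^1(13)+\rho_{57}=66$, which exceeds the length of the code.
\end{example}

In conclusion, the formula $\E(S,r)=\rho_r$, the estimates for the Feng-Rao
distances below $2c-1$, and the containment theorem for $(a,b)$-cores all follow
from the permutation of Lemma~\ref{lem:perm}.

\end{document}
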